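\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hM}{\widehat{M}}

\begin{document}
\begin{center}
{\LARGE\textbf{Classification of projective reductions of\\[4pt] full-parameter discrete Painlev\'e systems}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1ex}

\begin{abstract}
Every Cremona isometry of infinite order of a family of Sakai surfaces defines an integrable difference equation with the full number of parameters, whose coefficients in general contain periodic terms. A projective reduction is a constraint under which the parameters move by translation. We classify these reductions for all surface types and all elements of infinite order, assuming that the step is not torsion. An element has $1$, $d$ or $d^2$ maximal reductions in additive, multiplicative or elliptic type, where $d$ is an explicit determinant, and we determine on which of them it remains a Cremona isometry. For this its linear part must split into Coxeter elements of type $A$ and at most one of ten exceptional blocks. No exceptional block occurs for additive equations, seven occur for multiplicative equations and all ten for elliptic ones. Of the 82 possible classes of linear parts in type $E_8^{(1)}$, exactly 29, 42 and 47 respectively admit such a reduction, and full-parameter systems of period 9, 18 or 24 never do. In this type we also determine which reductions are, up to automorphisms of the surfaces, special cases of larger ones.
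\end{abstract}

\section{Introduction}

Sakai's theory \cite{Sakai} obtains discrete Painlev\'e equations from the translations in an affine Weyl group acting on a family of rational surfaces; see \cite{KNY} for a survey. Many well-known equations come instead from elements of infinite order which are not translations. Their parameters are restricted to a locus on which the element happens to act by translation, a procedure named \emph{projective reduction} by Kajiwara, Nakazono and Tsuda \cite{KNT}.

Stokes \cite{Stokes} showed that the restriction can be dropped: each element of infinite order gives a difference equation with vanishing algebraic entropy and as many parameters as its surface type allows. The price is that the equation need not be of purely additive, multiplicative or elliptic type, because periodic terms appear in its coefficients. The three examples in \cite{Stokes} all specialise to projective reductions. This leaves open whether every full-parameter system does, in how many ways, and hence which equations with translational parameter motion Sakai's scheme contains.

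We answer these questions for all surface types, when the step has infinite order. To an element $w$ of infinite order we attach a finite abelian group $C$ and a character $\theta$ of $C$. The maximal loci on which $w$ acts by translation are indexed by $r$ further characters, where $r=0,1,2$ in additive, multiplicative and elliptic type. On many of these loci the surfaces acquire nodal curves and $w$ ceases to be a Cremona isometry, so that one does not obtain a reduction of the same system. We call the remaining ones \emph{faithful}.

The main result, Theorem \ref{main}, lists the faithful maximal reductions. They are assembled from cyclic blocks of type $A$ and ten exceptional blocks of types $D_4,\dots,D_7$, $E_6$ and $E_7$. It follows that many full-parameter systems are not the generic version of any projective reduction. For symmetry type $E_8^{(1)}$ we then show that seven of the exceptional blocks give elliptic equations which cannot be obtained from a larger reduction by specialising parameters and composing with an automorphism of the surfaces.

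\subsection{Background}

The following pair of equations, in which $t_n=t_0p^n$, shows what a classification has to account for:
\begin{equation}\label{pair}
x_{n+1}x_{n-1}=\pm\,\frac{x_n^2-t_n^2}{x_n^2-1}.
\end{equation}
With the lower sign this is a special case, used in \cite{BS}, of the $q$-discrete third Painlev\'e equation of \cite{RGH}, which has three parameters besides $p$. With the upper sign the surfaces are the same but the isometry is different, and no parameter can be added without destroying the translational motion. We will see that it is an instance of an exceptional block.

Projective reductions have been studied mainly through examples. Elliptic ones appear in \cite{AHJN,JN,CDT}, and their symmetries and interplay with nodal curves are examined in \cite{DSSW,DFS}. The closest structural results are those of Shi \cite{Shi1,Shi2}, who explains several non-translation elements from the literature through normalisers in Coxeter groups, and of Bershtein and Shchechkin \cite{BS}. The latter classify the folding transformations of $q$-Painlev\'e equations, which come from elements of \emph{finite} order fixing a locus of parameters, and they meet projective reductions along the way. Quadratic degree growth, and the converse statement that integrable mappings of unbounded degree with a space of initial conditions belong to Sakai's scheme, are due to Takenawa \cite{Takenawa} and Mase \cite{Mase}.

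On the side of Weyl groups, our additive case amounts to the description of straight conjugacy classes by He and Nie \cite{HN}, and only its interpretation is new. The multiplicative and elliptic cases require the coinvariants of elliptic elements, which were studied for other purposes by Reeder \cite{Reeder}. We compute what we need about them directly, starting from Carter's list of conjugacy classes \cite{Carter}.

\subsection{Outline of the paper}

Section 2 fixes notation and recalls the facts we use from Sakai's theory. In section 3 we find all projective reductions of a given element and turn faithfulness into a condition on characters of a finite group. Section 4 solves this condition and gives the consequences for each symmetry type. Section 5 treats automorphisms of the surfaces, places known equations in the classification and constructs an exceptional elliptic example.

\section{Preliminaries on lattices and root variables}

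\subsection{The symmetry lattice}

Let $X$ be a generalised Halphen surface of index zero, with anticanonical divisor $D=\sum m_iD_i$ of class $\delta$. We write $(\,,)$ for the negative of the intersection form, so that $\delta^\perp/\Z\delta$ is the $E_8$ lattice. Put
\begin{equation}
\hL=\{x\in\Pic(X): (x,D_i)=0\text{ for all }i\},\qquad \Lambda=\hL/\Z\delta .
\end{equation}
A \emph{root} is a vector with $(x,x)=2$. The roots of $\Lambda$ form a finite root system $\Phi$, and the roots of $\hL$ are all their lifts. We write $Q(L)$, $P(L)$ and $W(L)$ for the root lattice, weight lattice and Weyl group of a root system $L$.

A subsystem is \emph{parabolic} if it consists of all roots in some subspace; thus $\Phi$ is parabolic in $E_8$. We use two standard facts \cite{Bourbaki}. A parabolic subsystem spans a primitive sublattice of the root lattice. An element of a Weyl group which fixes a subspace pointwise is a product of reflections in roots orthogonal to that subspace (Steinberg's theorem). An element of $W(L)$ is \emph{elliptic} if it fixes no nonzero vector of $Q(L)$.

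\subsection{Root variables and nodal curves}

The period map of $X$ is a homomorphism
\begin{equation}
\chi:\hL\longrightarrow G=\C/(\Z\Omega_1+\dots+\Z\Omega_r),
\end{equation}
where $r=0,1,2$ in additive, multiplicative and elliptic type. We write $G$ additively in all cases. The values of $\chi$ on a basis are the root variables, and $q=\chi(\delta)$ is the step. \emph{We assume throughout that $q$ has infinite order in $G$.} We fix a representative $q\in\C$, so that $q,\Omega_1,\dots,\Omega_r$ are linearly independent over $\Q$. The parameter space is
\begin{equation}
\A=\{\chi\in\Hom(\hL,G):\chi(\delta)=q\},
\end{equation}
and $X_\chi$ denotes a surface of the family with period map $\chi$. The extra parameter present in some additive types is not a root variable, and we impose no condition on it.

A \emph{nodal curve} is a $(-2)$-curve disjoint from $D$. We need the following results of Sakai \cite{Sakai}.

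\begin{proposition}\label{nodal}
A root $\alpha\in\hL$ satisfies $\chi(\alpha)=0$ if and only if $\alpha$ or $-\alpha$ is a sum of classes of nodal curves of $X_\chi$. The Cremona isometries of $X_\chi$ are those of the generic family which permute the classes of its nodal curves.
\end{proposition}

\subsection{Cremona isometries of infinite order}

A Cremona isometry $w$ of the generic family fixes $\delta$ and permutes the classes of the $D_i$. Its Cremona action moves the parameters by $\chi\mapsto\chi\circ w$, and when $w$ has infinite order its iteration is the full-parameter system of \cite{Stokes}.

There is one exception to this formula. In multiplicative type, an isometry which reverses the cycle $D$ also changes the sign of $\chi$. The step then runs through $q,-q,q,\dots$, so the motion is never translational. We exclude such elements from now on.

The isometry $u$ of $\Lambda$ induced by $w$ is its \emph{linear part}, and we call $w$ \emph{inner} if $u\in W(\Phi)$. All elements of the extended affine Weyl group $W(\Phi)\ltimes P(\Phi)$ are inner.

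\begin{proposition}\label{inner}
In multiplicative and elliptic type every $w$ is inner.
\end{proposition}

\begin{proof}
Either $D$ is irreducible, or it is a cycle of $n$ curves which $w$ rotates. Let $\bar w\in W(E_8)$ be the isometry induced on $\delta^\perp/\Z\delta$. The rotation of the images of the $D_i$ is also induced by an element $c$ of the group $W(A_{n-1})$ generated by their reflections; take $c=1$ if $D$ is irreducible. By Steinberg's theorem $c^{-1}\bar w\in W(\Phi)$, and $c$ acts trivially on $\Lambda$.
\end{proof}

\section{Parameter evolution and projective reductions}

Fix $w$ of infinite order, and let $m$ be the order of $u$. Then $w^m$ is the first power of $w$ to act on $\hL$ as a translation:
\begin{equation}
w^mx=x+m\,\nu(x)\delta ,
\end{equation}
where $\nu:\Lambda\to\Q$ is a $u$-invariant linear form. We have $\nu\neq0$, since otherwise a power of $w$ would be trivial on $\delta^\perp$ and hence on $\Pic(X)$. Put
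\begin{equation}
M=\Lambda\cap(u-1)(\Lambda\otimes\Q),\qquad L=\Phi\cap M,\qquad C=M/(u-1)M,\qquad C^\vee=\Hom(C,\Q/\Z).
\end{equation}
The sublattice $M$ is primitive and contains no nonzero $u$-fixed vector, so $C$ has finite order $\det(1-u|_M)$. As $\nu$ vanishes on $M$, we have $\rk M<\rk\Lambda\le8$.

Let $\hM\subset\hL$ be the preimage of $M$. Averaging defines a linear form $\rho:\hM\to\Q$ by
\begin{equation}
\frac1m\sum_{j=0}^{m-1}w^jx=\rho(x)\,\delta .
\end{equation}
It is $w$-invariant with $\rho(\delta)=1$, so modulo $\Z$ it descends to a character $\theta\in C^\vee$. For every $x\in\hL$ we have
\begin{equation}\label{drift}
(w-1)x\in\hM,\qquad \rho\big((w-1)x\big)=\nu(x).
\end{equation}

\begin{definition}
A \emph{projective reduction} of $w$ is a $w$-stable irreducible closed subvariety $Z\subset\A$ on which $\chi\circ w-\chi$ is constant. It is \emph{faithful} if $w$ is a Cremona isometry of $X_\chi$ for very general $\chi\in Z$.
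\end{definition}

An equation which lifts to isomorphisms between the surfaces of a subfamily sends nodal curves to nodal curves. If its root variables move by translation, it is therefore a faithful reduction of the isometry that it induces. So nothing is lost by considering only faithful reductions.

\begin{theorem}\label{reductions}
For $\mu=(\mu_1,\dots,\mu_r)\in(C^\vee)^r$ let
\begin{equation}
\psi_\mu=q\rho+\sum_{j=1}^r\Omega_j\mu_j:\hM\to G,\qquad Z_\mu=\{\chi\in\A:\chi|_{\hM}=\psi_\mu\}.
\end{equation}
The $Z_\mu$ are $\det(1-u|_M)^r$ disjoint projective reductions of dimension $\rk\Lambda-\rk M$, and every projective reduction of $w$ lies in one of them. The following are equivalent:
\begin{enumerate}
\item[(a)] $Z_\mu$ is faithful;
\item[(b)] $Z_\mu$ contains a faithful projective reduction;
\item[(c)] no root of $\hL$ vanishes identically on $Z_\mu$;
\item[(d)] $\kappa=(\theta,\mu_1,\dots,\mu_r):C\to(\Q/\Z)^{r+1}$ is nonzero on the class of every root in $L$.
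\end{enumerate}
\end{theorem}

\begin{proof}
As $\hM$ is a direct summand of $\hL$, the set $Z_\mu$ is a coset of the connected group $\Hom(\Lambda/M,G)$. It is $w$-stable because $\psi_\mu$ is $w$-invariant. By \eqref{drift}, on $Z_\mu$ the difference $\chi\circ w-\chi$ is the constant
\begin{equation}\label{step}
v_\mu=q\nu+\sum_j\Omega_j\,\mu_j\circ(u-1).
\end{equation}
Now let $Z$ be any projective reduction. The difference of two of its points is $u$-invariant, so its restriction to $M$ lies in the finite group $\Hom(C,G)$. Since $Z$ is connected, all its points have the same restriction $\psi$ to $\hM$, and $\psi$ is $w$-invariant since $Z$ is stable. Then $\psi-q\rho$ is $w$-invariant and kills $\delta$. It thus factors through $C$, which means that $\psi=\psi_\mu$ for a unique $\mu$.

A class outside $\hM$ is non-constant on $Z_\mu$. A class $x\in\hM$ vanishes on $Z_\mu$ exactly when $\rho(x)=0$ and $\mu_j(x)=0$ for all $j$. A root of $L$ has a lift with $\rho=0$ exactly when $\theta$ kills it, so (c) and (d) are equivalent. There are countably many roots, so under (c) a very general $X_\chi$ has no nodal curves, which gives (a). Clearly (a) implies (b).

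Assume (b), and choose $\chi\in Z_\mu$ such that $w$ permutes the nodal classes of $X_\chi$. The set $S$ of roots vanishing identically on $Z_\mu$ is a $w$-stable subset of $\hM$. It is finite, as its elements are distinct modulo $\delta$. Let $S^+$ consist of those which are sums of nodal classes. Then $S^+$ is $w$-stable, and $S=S^+\cup-S^+$ by Proposition \ref{nodal}. The sum of the elements of $S^+$ is a $w$-fixed vector of $\hM$, hence a multiple of $\delta$. It is killed by $\chi$, so it is zero. A nonzero effective divisor has nonzero class, so $S^+$ is empty and (c) holds.
\end{proof}

The same data give the parameters of the full-parameter system in closed form. They also tell us when the coefficients of a reduction depend on $n$ through a single variable $z_0+nh$.

\begin{proposition}\label{closed}
Fix $\chi_*\in Z_0$. For all $\chi\in\A$ and $n\in\Z$,
\begin{equation}
\chi\circ w^n=\chi_*+nq\nu+(\chi-\chi_*)\circ u^n .
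\end{equation}
For very general $\chi$, the least $N$ for which $\chi\circ w^n$ is a linear plus an $N$-periodic function of $n$ is $N=m$. Moreover, $v_\mu$ has the form $x\mapsto k(x)h$, with $k\in\Hom(\Lambda,\Z)$ and $h\in G$, if and only if every $\mu_j$ kills $(u-1)\ker\nu$.
\end{proposition}

\begin{proof}
The formula follows from \eqref{step}, since $\chi-\chi_*$ kills $\delta$. A decomposition with period $N$ gives $\chi\circ(w^N-1)^2=0$. For very general $\chi$ this forces $(u^N-1)^2=0$, so $u^N=1$. If $v_\mu=kh$, then $mv_\mu=(m\nu)q$ shows that $h$ has infinite order and $\ker k=\ker\nu$. Conversely, if $v_\mu$ kills $\ker\nu$ it factors through $\Lambda/\ker\nu\cong\Z$. Now apply \eqref{step}.
\end{proof}

We call $m$ the \emph{period} of the system. At the level of root variables, this is the relation between periodicity and powers of $w$ that was anticipated in \cite{Stokes}. Next we settle the additive case, including the elements which are not inner. The argument is the familiar one for straight elements (cf.\ \cite{HN}).

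\begin{proposition}\label{additive}
In additive type, $w$ has a faithful reduction if and only if every irreducible component $K$ of $L$ is of type $A$, and the first power of $w$ preserving $K$ permutes some base of the affine root system $\widehat K$ of lifts of $K$ transitively.
\end{proposition}

\begin{proof}
Condition (c) says that $\rho$ is nonzero on each $\widehat K$. If so, the roots with $\rho>0$ determine a base $B_K$ of each $\widehat K$, and $w$ permutes the union of these bases. The sum over an orbit is fixed by $w$, so it lies in $\Z\delta$. As the components are orthogonal, so does the sum over the part of the orbit in any one $B_K$. Hence an orbit which meets $B_K$ contains it, and the coefficients of $\delta$ in this base are all equal. This happens only in type $A$. Conversely, if a power of $w$ permutes a base of $A_{k-1}^{(1)}$ transitively, then $\rho=1/k$ on that base, so $\rho$ vanishes on no root.
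\end{proof}

\section{Classification of faithful reductions}

By Propositions \ref{inner} and \ref{additive} we may now assume that $w$ is inner. Steinberg's theorem gives $u\in W(L)$, so $Q(L)$ has finite index in $M$, and $M=Q(L)$ because $L$ is parabolic. Thus $u$ is a product of elliptic elements $u_K\in W(K)$, one for each irreducible component $K$ of $L$. We call the pairs $(K,u_K)$ the \emph{blocks} of $w$. The group $C$ and condition (d) both split over the blocks.

In the next two subsections we consider a single block $(K,u)$, of rank at most 7, and write $Q=Q(K)$, $P=P(K)$ and $C=Q/(u-1)Q$. Let $\Gamma=(\Q/\Z)^3$, and let $\Gamma[2]\cong(\Z/2)^3$ be its $2$-torsion. A homomorphism $\kappa:C\to\Gamma$ is \emph{separating} if it is nonzero on every root. The cases $r<2$ are included by taking the last components of $\kappa$ to be zero. Conjugacy classes are named as in \cite{Carter}.

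\subsection{Blocks of types $A$ and $D$}

For $K=A_{k-1}$ the only elliptic class is that of the cycle $e_i\mapsto e_{i+1}$, and we call the block \emph{cyclic}. All simple roots have the same class $\varepsilon$, which generates $C\cong\Z/k$, and $e_i-e_j$ has class $(j-i)\varepsilon$. So $\kappa$ is separating if and only if it is injective.

For $K=D_n$, with roots $\pm e_i\pm e_j$, an elliptic element is a signed permutation made of an even number of negative cycles. After changing the signs of some basis vectors, each cycle has the form $e_1\mapsto\dots\mapsto e_l\mapsto-e_1$. If there are $c$ cycles then $|C|=2^c$.

\begin{proposition}\label{typeD}
A block of type $D_n$, $4\le n\le7$, has a separating homomorphism exactly in the following six cases.
\begin{enumerate}
\item[(i)] Class $4A_1$, cycle lengths $(1,1,1,1)$. Here $C=Q/2Q$, and $\kappa$ is separating if and only if $\ker\kappa\subset N:=2P/2Q$.
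\item[(ii)] Class $6A_1$, cycle lengths $(1,1,1,1,1,1)$. Here $C=Q/2Q$, and $\kappa$ is separating if and only if $\kappa(2e_1)=0$ and the six values $\kappa(e_i-e_1)$ are distinct.
\item[(iii)] Class $D_4(a_1)$, cycle lengths $(2,2)$. Here $C\cong(\Z/2)^2$, and $\kappa$ is separating if and only if it is injective.
\item[(iv)] Classes $A_3+2A_1$, $2A_3$ and $D_4(a_1)+A_3$, cycle lengths $(2,1,1,1)$, $(2,2,1,1)$ and $(2,2,2,1)$. Here $C=\langle y\rangle\times\langle s\rangle\times\langle s'\rangle\cong\Z/4\times(\Z/2)^2$, with generators given by \eqref{gens}. For the first and third, $\kappa$ is separating if and only if it is injective. For $2A_3$ it is separating if and only if $\kappa(2y)\ne0$ and $\kappa(s),\kappa(s')\notin\{0,\kappa(2y)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take any homomorphism $\kappa:C\to\Gamma$. As $\Gamma$ is divisible we can extend it from $Q$ to $\Z^n$, and we put $x_i=\kappa(e_i)$. It is separating when $x_i\neq\pm x_j$ for all $i\ne j$. Since $\kappa\circ u-\kappa$ vanishes on $Q$, it takes a common value $h\in\Gamma[2]$ on all the $e_i$. Along a cycle of length $l$ we therefore have
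\begin{equation}\label{cycle}
x_{i+1}=x_i+h\quad(i<l),\qquad -x_1=x_l+h .
\end{equation}
For $l=1$ this says $2x_1=h$. For $l=2$ it says $2x_1=0$ and $x_2=x_1+h$. For $l\geq3$ it gives $x_3=x_1$.

Suppose that $\kappa$ is separating. Then $u$ has $a$ cycles of length two, $b$ of length one and no others. If $h=0$ then $a=0$, so $n=b\in\{4,6\}$. If $h\ne0$, the eight solutions of $2x=h$ form four pairs $\pm x$, so $b\le4$. As $a+b$ is even and $4\le2a+b\le7$, only the six listed cases remain. In case (ii) we must have $h=0$, and the stated criterion follows.

In case (i), two roots congruent modulo $2Q$ are equal or opposite, so the roots occupy 12 of the 16 classes. The four classes in $2P/2Q$ contain no roots, since their vectors have squared length divisible by 4. This proves (i).

In the remaining cases the two values on a $2$-cycle are distinct exactly when $h\neq0$, which we assume when testing for separation. Values on cycles of different lengths then have different doubles, so they are never equal up to sign. Two cycles of the same length, with first values $x$ and $x'$, have no value in common up to sign exactly when $x-x'\notin\{0,h\}$. In case (iii) all $x_i$ lie in $\Gamma[2]$, and the image of $\kappa$ is generated by $h$ and $x-x'$. This proves (iii).

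In case (iv), number the cycles in the order listed and let $f_j$ be the first basis vector of the $j$th. Put
\begin{equation}\label{gens}
y=f_4-f_1,\qquad (s,s')=(f_2-f_4,\,f_3-f_4),\quad(f_2-f_1,\,f_3-f_4),\quad(f_2-f_1,\,f_3-f_1)
\end{equation}
for the three classes respectively. For every $\kappa$, \eqref{cycle} gives $2\kappa(y)=h$ and $2\kappa(s)=2\kappa(s')=0$. If $\kappa$ kills $y,s,s'$, then all $x_i$ equal one element of $\Gamma[2]$, so $\kappa$ vanishes on $Q$. Hence $y,s,s'$ generate $C$, and as $|C|=16$ they are independent of orders $4,2,2$. The conditions for separation are $h\ne0$ and $\kappa(s),\kappa(s')\notin\{0,h\}$, together with $\kappa(s+s')\notin\{0,h\}$ when three cycles have the same length. With this last condition they say that $\kappa$ is injective.
\end{proof}

\subsection{Blocks of type $E$}

\begin{proposition}\label{typeE}
A block of type $E_6$ or $E_7$ has a separating homomorphism exactly when its class is $3A_2$ or $A_5+A_1$ in $W(E_6)$, or $A_5+A_2$ or $2A_3+A_1$ in $W(E_7)$. The group $C$ is respectively
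\[
(\Z/3)^3,\qquad\Z/6\times\Z/2,\qquad\Z/6\times\Z/3,\qquad(\Z/4)^2\times\Z/2 .
\]
The classes containing no root form a subgroup $N$, so $\kappa$ is separating if and only if $\ker\kappa\subset N$. We have $C/N\cong(\Z/3)^2$ in the first case, $N=0$ in the second and third, and $C/N\cong(\Z/4)^2$ in the fourth.
\end{proposition}

\begin{proof}
There are five elliptic classes in $W(E_6)$ and twelve in $W(E_7)$ \cite{Carter}. We first exclude thirteen of them.

For $E_6$, $E_6(a_1)$, $E_6(a_2)$ we have $\det(1-u)=3$, and for $E_7$, $E_7(a_1),\dots,E_7(a_4)$ we have $\det(1-u)=2$. But a separating homomorphism takes at least four values on the lattice of a subsystem $A_3$.

An element of class $D_6+A_1$, $D_6(a_2)+A_1$ or $D_4+3A_1$ preserves a subsystem of type $D$, on which it has negative cycles of lengths $(5,1)$, $(3,3)$ or $(3,1)$. Proposition \ref{typeD} excludes these.

For the classes $A_7$ and $7A_1$, write the roots of $E_7$ as $e_i-e_j$ and $\beta_S=\sum_{i\in S}e_i-\frac12\sum_{i=1}^8e_i$, where $S\subset\{1,\dots,8\}$ has four elements. The class $A_7$ contains the cycle $e_i\mapsto e_{i+1}$, for which $(1-u)\beta_{\{1,2,3,4\}}=e_1-e_5$ is a root with class zero. The class $7A_1$ is $u=-1$, so $\kappa$ has values in $\Gamma[2]$. If it is separating, the eight elements $x_i=\kappa(e_i-e_1)$ exhaust $\Gamma[2]$. Now $\kappa(\beta_S)=c+\sum_{i\in S}x_i$ with $c$ independent of $S$, and every element of $(\Z/2)^3$ is a sum of four distinct elements. So some $\beta_S$ is killed, a contradiction.

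In the four remaining classes $u$ is the product of the standard cycles of a subsystem $K'=\sum_iA_{n_i-1}$ of full rank. The group $Q/Q(K')$ is cyclic, of order $d$ say. For a suitable choice of bases it is generated by a vector $g=(\omega_{k_1},\omega_{k_2},\dots)$ whose components are fundamental weights, as follows.
\[
\begin{array}{c|cccc}
K' & 3A_2 & A_5+A_1 & A_5+A_2 & 2A_3+A_1\\ \hline
(k_i) & (1,1,1) & (3,1) & (2,1) & (1,1,1)\\
d & 3&2&3&4
\end{array}
\]
Let $\varepsilon_i\in C$ be the class of the simple roots of the $i$th factor. In $A_{n-1}$ the vector $(1-u)\omega_k=e_1-e_{k+1}$ has height $k$, and $\omega_k$ has height $k(n-k)/2$. Hence $C$ is generated by $g$ and the $\varepsilon_i$, with defining relations
\begin{equation}
n_i\varepsilon_i=0,\qquad\sum_ik_i\varepsilon_i=0,\qquad dg=\sum_i\tfrac12dk_i(n_i-k_i)\,\varepsilon_i .
\end{equation}
The last right-hand side is respectively $3(\varepsilon_1+\varepsilon_2+\varepsilon_3)$, $9\varepsilon_1+\varepsilon_2$, $12\varepsilon_1+3\varepsilon_2$ and $6\varepsilon_1+6\varepsilon_2+2\varepsilon_3$, and it vanishes by the other relations. So $C=C'\times\Z/d$, where the subgroup $C'$ generated by the $\varepsilon_i$ is $(\Z/3)^2$, $\Z/6$, $\Z/6$ and $\Z/4\times\Z/2$.

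For $0<j<d$, consider the vectors whose $i$th component lies in the Weyl orbit of $\omega_{jk_i}$, with indices taken modulo $n_i$ and $\omega_0=0$. They lie in $jg+Q(K')$, and the formula $(\omega_k,\omega_k)=k(n-k)/n$ shows in each case that they are roots. For $k\neq0$ the heights in the orbit of $\omega_k$ take $k(n-k)+1\ge n$ consecutive values. The first two components are always nonzero, and $\varepsilon_1,\varepsilon_2$ generate $C'$. Therefore every class outside $C'$ contains a root.

A root with class in $C'$ lies in $Q(K')$, so it is a root of $K'$. The classes of these roots are the nonzero multiples of the individual $\varepsilon_i$. When $C'=\Z/6$ only zero is left over. In the other two cases the elements left over form the subgroup $N=\langle\varepsilon_1-\varepsilon_2\rangle$, of order 3 and 2 respectively, and $C'/N$ is cyclic of order $d$.
\end{proof}

\subsection{The classification}

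Table \ref{blocks} collects the blocks found above. Outside type $D_6$, separation means $\ker\kappa\subset N$, where we put $N=0$ when injectivity is required. We write $H\subset C^\vee$ for the annihilator of $N$. The two special conditions in the table are
\begin{align}
&\theta(2e_1)=0,\text{ and no five of the six values }\theta(e_i-e_1)\text{ are equal};\label{condA}\\
&\theta(2y)\ne0,\text{ or both }\theta(s)\neq0\text{ and }\theta(s')\ne0.\label{condB}
\end{align}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c|c}
$K$ & class & order & $C$ & $H$ & multiplicative & elliptic\\ \hline
$A_{k-1}$ & cyclic & $k$ & $\Z/k$ & $C^\vee$ & always & always\\ \hline
$D_4$ & $4A_1$ & 2 & $(\Z/2)^4$ & $(\Z/2)^2$ & $\theta\in H$, $\theta\ne0$ & always\\
$D_4$ & $D_4(a_1)$ & 4 & $(\Z/2)^2$ & $C^\vee$ & $\theta\ne0$ & always\\
$D_5$ & $A_3+2A_1$ & 4 & $\Z/4\times(\Z/2)^2$ & $C^\vee$ & never & $\theta\notin2C^\vee$\\
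$D_6$ & $6A_1$ & 2 & $(\Z/2)^6$ & -- & never & \eqref{condA}\\
$D_6$ & $2A_3$ & 4 & $\Z/4\times(\Z/2)^2$ & -- & \eqref{condB} & always\\
$D_7$ & $D_4(a_1)+A_3$ & 4 & $\Z/4\times(\Z/2)^2$ & $C^\vee$ & never & $\theta\notin2C^\vee$\\
$E_6$ & $3A_2$ & 3 & $(\Z/3)^3$ & $(\Z/3)^2$ & $\theta\in H$, $\theta\neq0$ & always\\
$E_6$ & $A_5+A_1$ & 6 & $\Z/6\times\Z/2$ & $C^\vee$ & $2\mid\operatorname{ord}\theta$ & always\\
$E_7$ & $A_5+A_2$ & 6 & $\Z/6\times\Z/3$ & $C^\vee$ & $3\mid\operatorname{ord}\theta$ & always\\
$E_7$ & $2A_3+A_1$ & 4 & $(\Z/4)^2\times\Z/2$ & $(\Z/4)^2$ & $\theta\in H$, $\operatorname{ord}\theta=4$ & always
\end{tabular}
\caption{The cyclic blocks and the ten exceptional blocks, with the condition on $\theta$ for a faithful reduction to exist.}
\label{blocks}
\end{table}

\begin{theorem}\label{main}
Let $w$ be an inner Cremona isometry of infinite order, for any surface type.
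\begin{enumerate}
\item[(1)] The reduction $Z_\mu$ is faithful if and only if every block of $w$ appears in Table \ref{blocks} and, on every block, the characters $\theta,\mu_1,\dots,\mu_r$ generate a subgroup of $C^\vee$ containing $H$. For the blocks of type $D_6$ this last condition is replaced by the one in Proposition \ref{typeD}.
\item[(2)] In additive type, $w$ has a faithful reduction if and only if every block is cyclic and $\theta$ generates $C^\vee$ on each. In multiplicative or elliptic type, it has one if and only if every block appears in Table \ref{blocks} and satisfies the condition in the corresponding column.
\end{enumerate}
\end{theorem}

\begin{proof}
By duality, $\ker\kappa\subset N$ holds exactly when the components of $\kappa$ generate a subgroup containing $H$. So (1) follows from Theorem \ref{reductions} and Propositions \ref{typeD} and \ref{typeE}. By Theorem \ref{reductions} again, $w$ has a faithful reduction if and only if some $Z_\mu$ is faithful. For (2) we must therefore decide, block by block, when $\theta$ can be completed to a separating $\kappa$ by $r$ characters. This is immediate for cyclic blocks.

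In six exceptional cases $H$ needs exactly two generators, so completion is impossible for $r=0$ and always possible for $r=2$. Let $r=1$. In four of these cases $H\cong(\Z/e)^2$, where $e$ is the exponent of $C$. Then $\langle\theta,\mu_1\rangle\supset H$ forces equality, and a suitable $\mu_1$ exists exactly when $\theta$ is an element of $H$ of order $e$. For $A_5+A_1$ and $A_5+A_2$ we need $C^\vee/\langle\theta\rangle$ to be cyclic, which is the stated condition on the order of $\theta$.

For $D_5$ and $D_7$, the $2$-group $H=C^\vee$ needs three generators. So $r=2$, and $\theta$ is part of a generating triple exactly when $\theta\notin2C^\vee$.

For $6A_1$ we need six distinct points of order at most two, so $r=2$. Their first coordinates can be prescribed provided that neither value is used more than four times. This gives \eqref{condA}.

For $2A_3$ the elements $\kappa(2y)$ and $\kappa(s)$ are distinct and of order two, so $r\ge1$. Let $r=1$. If $\theta(2y)\neq0$, take $\mu_1(y)=0$ and $\mu_1(s)=\mu_1(s')=\frac12$. If $\theta(2y)=0$, we must have $\kappa(2y)=(0,\frac12)$, and then $\kappa$ is separating exactly when $\theta(s)$ and $\theta(s')$ are nonzero. This gives \eqref{condB}. In particular separating pairs exist, and for $r=2$ we may take $(\mu_1,\mu_2)$ to be one of them.
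\end{proof}

Exceptional blocks can occur only when $\Phi$ is $D_5$, $E_6$, $E_7$ or $E_8$. For these types the theorem has the following consequences.

\begin{corollary}\label{count}
For inner elements of infinite order, Table \ref{periods} gives the number of conjugacy classes of linear parts, the number of these which occur in a faithful reduction, the possible periods, and the periods which occur in no faithful reduction.
\end{corollary}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|ccc|l|l}
symmetry & classes & add. & mult. & ell. & periods & with no faithful reduction\\ \hline
$E_8^{(1)}$ & 82 & 29 & 42 & 47 & $1,\dots,10,12,14,15,18,20,24,30$ & $9,18,24$\\
$E_7^{(1)}$ & 48 & 25 & 32 & -- & $1,\dots,10,12,15$ & $8,9$\\
$E_6^{(1)}$ & 20 & 14 & 16 & -- & $1,\dots,6,8,10,12$ & $8,12$\\
$D_5^{(1)}$ & 15 & -- & 14 & -- & $1,\dots,6$ & none
\end{tabular}
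\caption{Linear parts, including the identity, and periods. A dash means that there is no such surface type.}
\label{periods}
\end{table}

\begin{proof}
Split $\hL=\Lambda\oplus\Z\delta$. The inner elements are the maps $x\mapsto ux+\tau(x)\delta$ with $u\in W(\Phi)$ and $\tau\in\Hom(\Lambda,\Z)$, and invariance of $\rho$ reads $\rho\circ(1-u)=\tau$ on $M$. Take any non-elliptic $u$ and any $\theta\in C^\vee$. Lift $\theta$ to $\rho:M\to\Q$, and extend the integral form $\rho\circ(1-u)$ to a form $\tau$ on $\Lambda$. Adding a form which vanishes on $M$, we can arrange that $\nu\neq0$. So every such pair $(u,\theta)$ comes from an element of infinite order.

The non-elliptic classes correspond bijectively to pairs of a proper parabolic subsystem $L$, up to conjugacy, and an elliptic class in $W(L)$ \cite[\S3.2]{GP}. Their number and orders are read from the tables in \cite{Carter,GP}. The proper parabolic subsystems with all components of type $A$ number 29, 25, 14 and 12, and each contributes one class in every column. In $E_8$ the others are
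\[
D_4,\ D_4+A_1,\ D_4+A_2,\quad D_5,\ D_5+A_1,\ D_5+A_2,\quad D_6,\quad D_7,\quad E_6,\ E_6+A_1,\quad E_7 .
\]
By Table \ref{blocks} these six groups contribute $6+0+1+0+4+2=13$ classes in multiplicative type and $6+3+2+1+4+2=18$ in elliptic type. In $E_7$ the subsystems $D_4$, $D_4+A_1$, $D_6$ and $E_6$ contribute $2+2+1+2=7$ multiplicative classes. In $E_6$ and $D_5$ only $D_4$ contributes, giving two.

The period of a faithful reduction is the least common multiple of the orders of its blocks. These orders are at most 8, which excludes 9 and 18. Order 8 occurs only for $A_7$, which is then the only block and requires $\Phi=E_8$. This excludes 24, and also 8 in $E_7$ and $E_6$. Period 12 in $E_6$ would require $L=A_3+A_2$, which is not a subsystem. Every other listed period is attained by cyclic blocks on one of $A_{k-1}$, $A_4+A_1$, $A_3+A_2$, $A_6+A_1$, $A_4+A_2$, $A_4+A_3$, $A_4+A_2+A_1$, or on $A_2+A_1$ for period 6 in $D_5$.
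\end{proof}

\section{Primitive reductions and examples}

\subsection{Automorphisms of the surfaces}

Two isometries which move the points of $Z$ in the same way differ by one that fixes $Z$ pointwise, and so acts by automorphisms of the surfaces. We therefore ask whether the exceptional blocks arise only by twisting special cases of larger reductions in this way.

\begin{definition}
A faithful maximal reduction $Z$ of $w$ is \emph{derived} if some Cremona isometry $w'$ acts on $Z$ as $w$ does and has a projective reduction strictly containing $Z$. Otherwise it is \emph{primitive}.
\end{definition}

\begin{theorem}\label{primitive}
For symmetry type $E_8^{(1)}$, a faithful reduction $Z_\mu$ is derived if and only if it has a block $6A_1$, $A_5+A_1$ or $A_5+A_2$, or a block $4A_1$, $3A_2$ or $2A_3+A_1$ on which $\ker\kappa=N$. Hence exactly seven exceptional blocks occur in primitive elliptic reductions, and exactly two, $D_4(a_1)$ and $2A_3$, in primitive multiplicative ones.
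\end{theorem}

\begin{proof}
Here $\Lambda$ is unimodular, so its orthogonal projection to $M\otimes\Q$ is $P(L)$. Suppose that $w'$, with linear part $u'$, acts on $Z_\mu$ as $w$ does. Then $(w-w')\hL$ vanishes on $Z_\mu$, so it lies in $\hM$ and is killed by $\psi_\mu$. It follows that $(u'-1)\Lambda\subset M$, so $u'\in W(L)$ by Steinberg's theorem, and that
\begin{equation}\label{same}
\kappa\big((u-u')P(L)\big)=0 .
\end{equation}
Conversely, let $u'\in W(L)$ satisfy \eqref{same} and let $w'$ be any lift. Then $\psi_\mu((w-w')x)=k(x)q$ for an integral form $k$ on $\Lambda$, and the lift $x\mapsto w'x+k(x)\delta$ acts on $Z_\mu$ as $w$ does. By Theorem \ref{reductions}, its maximal reduction containing $Z_\mu$ is larger exactly when $u'$ is not elliptic in $W(L)$. So $Z_\mu$ is derived if and only if, on some block, \eqref{same} has a non-elliptic solution $u'\in W(K)$.

\emph{Type $A$.} Each $(u-u')e_i$ is zero or a root, and $\kappa$ is separating, so $u'=u$.

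\emph{Type $D$.} The same argument gives $u'=\sigma u$, where $\sigma$ changes the signs of the $e_i$ with $i$ in a set $S$ of even size. The lattice $(1-\sigma)P$ is generated by $\sum_{i\in S}e_i$ and the $2e_i$ with $i\in S$. So \eqref{same} says that the $x_i$, $i\in S$, lie in $\Gamma[2]$ and have sum zero. As they are distinct, a nonempty $S$ has four elements.

If $u=-1$, any such $S$ gives a non-elliptic $u'$. For $4A_1$ it exists exactly when $\kappa$ kills $2P$, that is, when $\ker\kappa=N$. For $6A_1$ it always exists: the six $x_i$ form three cosets of the subgroup generated by the difference of the two missing points, and we take two of these cosets. In the other four classes $h\ne0$, so $S$ lies in the union of the $2$-cycles, of which there are at most three. It thus contains one of them, and having sum zero it is a union of two. Then $\sigma u$ again has only negative cycles, and is elliptic.

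\emph{Type $E$.} Let $f=[P:Q]$. For $x\in P$ the class of $(u^j-1)x$ in $C$ is $j$ times that of $(u-1)x$, and it vanishes for $j=f$. So $u'=u^{f+1}$ satisfies \eqref{same}. This element is $u^4$ for $A_5+A_1$ and $u^3$ for $A_5+A_2$, and neither is elliptic.

For $3A_2$ and $2A_3+A_1$, the vector $\varpi=(\omega_1,-\omega_1,0)$ is orthogonal to $g$ and does not lie in $Q$, so it generates $P/Q$. The class of $(1-u)\varpi$ is $\varepsilon_1-\varepsilon_2$. Hence
\begin{equation}\label{NisP}
N=(u-1)P/(u-1)Q ,
\end{equation}
and $u'=1$ satisfies \eqref{same} when $\ker\kappa=N$. Otherwise $\kappa$ is injective, since $N$ has prime order, and \eqref{same} says that $\sigma=u^{-1}u'$ acts trivially on $P/(u-1)Q$.

Let $n=3$ or $4$ respectively. The shortest vectors in $\varpi+Q(K')$ are the $p_{ij}=e_i-e'_j$, $i,j\in\Z/n$, where $e_i$ and $e'_j$ are the weights in the orbits of $\omega_1$ in the first two factors. As $(u-1)Q\subset Q(K')$, they are permuted by $\sigma$, and $\sigma p_{ij}=p_{i'j'}$ requires $(i'-i)\varepsilon_1=(j'-j)\varepsilon_2$. For $n=3$ this forces $\sigma p_{ij}=p_{ij}$. For $n=4$ it also allows $\sigma p_{ij}=p_{i+2,j+2}=u^2p_{ij}$. The same alternative must hold for $p_{ij}$, $p_{i+1,j}$ and $p_{i,j+1}$ if their distances are to be preserved, and so it holds for all $i,j$.

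For $n=4$ the element $u^2$ is itself trivial on $P/(u-1)Q$, so after multiplying by it if necessary we may assume that $\sigma$ fixes the first two factors. By Steinberg's theorem $\sigma$ then lies in the Weyl group of the third. For each vector $g'$ in the orbit of $g$ under that group, $\sigma g'-g'$ is zero or a root and has class zero, so it vanishes. Thus $\sigma=1$. We conclude that $u'=u^{\pm1}$, which is elliptic.

For the last statement, recall that every $\theta$ occurs. When $r=2$ the kernel of $\kappa$ can be smaller than $N$ for each of $4A_1$, $3A_2$ and $2A_3+A_1$. When $r=1$ it equals $N$ for these blocks, by the proof of Theorem \ref{main}.
\end{proof}

\subsection{Examples}

The three elements considered in \cite{Stokes} have cyclic blocks. The half-translation of \cite{KNT} has $L=A_1$, and the twisted translation of type $(A_2+A_1)^{(1)}$ has $L=A_2$. The element of type $D_4^{(1)}$ attached to discrete Amsler surfaces sends each of the roots $\beta=\alpha_0+\alpha_2+\alpha_3$ and $\beta=\alpha_0+\alpha_2+\alpha_4$ to $\delta-\beta$, and has $L=2A_1$. Its unique maximal reduction is $a_0=a_1$, $a_3=a_4$.

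The isometry of the Ramani--Carstea--Grammaticos elliptic equation is given as a matrix $R_{J,1}$ in \cite{JN}. Its square is a translation and its trace on $\hL$ is $-3$, so $u$ is an involution with $\rk M=6$. The only parabolic subsystem of $E_8$ of rank 6 whose Weyl group contains $-1$ is $D_6$, so the block is $6A_1$. By Theorem \ref{main}, this isometry has no faithful reduction on the multiplicative or additive surfaces with symmetry $E_8^{(1)}$.

To identify \eqref{pair} with the upper sign, consider
\begin{equation}\label{full}
x_{n+1}x_{n-1}=A_n\frac{(x_n-a_n)(x_n-b_n)}{(x_n-c_n)(x_n-d_n)},\qquad
\begin{aligned}
a_{n+1}a_{n-1}&=b_{n+1}b_{n-1}=A_na_nb_n/(c_nd_n),\\
c_{n+1}c_{n-1}&=d_{n+1}d_{n-1}=A_n .
\end{aligned}
\end{equation}
In the coordinates $(x_{n-1},x_n)$, blow up $(a_{n-1},0)$, $(b_{n-1},0)$, $(0,a_n)$, $(0,b_n)$ and $(c_{n-1},\infty)$, $(d_{n-1},\infty)$, $(\infty,c_n)$, $(\infty,d_n)$, with exceptional classes $E_1,\dots,E_8$. These surfaces have symmetry type $D_5^{(1)}$. The mapping sends $E_1,E_2$ to $E_3,E_4$, and sends $E_3,E_4$ to the vertical lines through the first two points. It therefore acts by $E_1-E_2\mapsto E_3-E_4\mapsto E_2-E_1$, and likewise on $E_5,\dots,E_8$. So the block is $D_4(a_1)$, and \eqref{full} is a full-parameter system of period 4. Taking $A_n=c_n=-d_n=1$ and $a_n=-b_n=t_n$ gives \eqref{pair}, with multiplicative step $p^2$. This is a faithful reduction of dimension one, hence maximal. By Theorem \ref{main} exactly two of the four maximal reductions are faithful, and they correspond to $p$ and $-p$.

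Finally we construct a primitive elliptic reduction with a block of type $E_7$. Let $\Lambda=E_8$ be generated by $Q(D_8)$ and $(\frac12,\dots,\frac12)$, and put $wx=ux+\frac12(x_1+\dots+x_8)\delta$, where
\[
u:\quad e_1\mapsto e_2\mapsto-e_1,\quad e_3\mapsto e_4\mapsto-e_3,\quad e_5\mapsto-e_5,\quad e_6\mapsto-e_6,\quad e_7\leftrightarrow e_8 .
\]
Then $L$ is the system $E_7$ orthogonal to $e_7+e_8$, the period is 4, and $\nu(x)=\frac12(x_7+x_8)$. Define $\chi_z(x)=\sum_i a_ix_i$ on $\Lambda$, where
\begin{equation}
\begin{aligned}
a={}&q\,(\tfrac12,0,\tfrac12,0,\tfrac14,\tfrac14,0,0)+z\,(0,0,0,0,0,0,1,1)\\
&+\Omega_1(\tfrac12,\tfrac12,0,0,\tfrac12,0,0,0)+\Omega_2(\tfrac12,0,\tfrac12,0,\tfrac14,-\tfrac14,\tfrac14,-\tfrac14).
\end{aligned}
\end{equation}
Composition with $w$ replaces $a$ by $(a_2,-a_1,a_4,-a_3,-a_5,-a_6,a_8,a_7)+\frac q2(1,\dots,1)$. The coefficients of $\Omega_1$ and $\Omega_2$ change by vectors of $\Lambda$, and so
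\begin{equation}
\chi_z\circ w=\chi_{z+q/2}.
\end{equation}
For $i\le6$, the pairs of coefficients of $\Omega_1,\Omega_2$ in $a_i$ are distinct up to sign modulo $\Z^2$. The root $e_7-e_8$ takes the value $\Omega_2/2$, and on a root with half-integer coordinates the coefficient of $\Omega_1$ is an odd multiple of $\frac14$. No root of $L$ vanishes, so this one-dimensional reduction is faithful, and its block is $2A_3+A_1$. By \eqref{drift} we have $\theta((u-1)(e_1+e_7))=\frac12$, so $\kappa$ is nonzero on $N$ by \eqref{NisP}. The reduction is therefore primitive. The Cremona action of $w$ on it is an elliptic difference equation in the variable $z$, and $w^4$ is translation by twice a root.

\section{Concluding remarks}

We have determined which of the full-parameter systems of \cite{Stokes} specialise to equations whose root variables move by translation, and we have found all maximal specialisations. The answer depends on the torsion of the group $G$ in which the root variables lie. Without torsion only cyclic blocks occur, roots of unity allow seven more, and the torsion of an elliptic curve allows a further three. The remaining systems, among them all those of period 9, 18 or 24, have non-translational parameter motion under every specialisation that preserves their isometry.

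The classification is stated in terms of isometries and root variables, from which the equations are obtained by the birational representations in \cite{KNY}. We have not looked for compact coordinate forms of the primitive exceptional equations, and we have not treated steps of finite order, for which the surfaces carry elliptic fibrations. It would also be of interest to study the special solutions of the exceptional reductions, in view of the unexpected determinant structures found in \cite{KNT} for the simplest cyclic block.

\end{document}
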